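\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}

\title[Simplicity of the singular value spectrum]{A short proof of simplicity of the singular value spectrum of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose entries are independent copies of a centered subgaussian variable of variance $1$. Han proved that consecutive singular values of $A$ satisfy
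\[
\P\big(\sigma_k(A)-\sigma_{k+1}(A)\le \epsilon n^{-1/2}\big)\le C\epsilon+e^{-cn},
\]
so that a repeated singular value is exponentially unlikely. We give a short, self-contained proof, which also covers rectangular matrices of bounded aspect ratio. It uses no Littlewood--Offord theorem. The conditioned inverse Littlewood--Offord theorem behind the original proof is replaced by one application of Gaussian concentration and a row-by-row estimate of a determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a square random matrix with i.i.d.\ entries. If the entries are discrete, an exact coincidence in the spectrum can have positive probability, and one would like to know how small that probability is. The oldest example is singularity. For Bernoulli entries, Koml\'os \cite{Kom} showed that its probability tends to zero, Kahn, Koml\'os and Szemer\'edi \cite{KKS} gave an exponential bound, and Tikhomirov \cite{Tik} found the sharp rate. Rudelson and Vershynin \cite{RV} proved $\P(\sigma_{\min}(A)\le\epsilon n^{-1/2})\le C\epsilon+e^{-cn}$ for general subgaussian entries.

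This paper concerns a different coincidence, the equality of two singular values. Vu \cite[Conjecture 8.5]{Vu} conjectured that it has probability $o(1)$. For i.i.d.\ matrices this was proved concurrently by Christoffersen, Luh, O'Rourke and Shearer \cite{CLOS} and by Han \cite{Han}. Han obtained an exponential bound, together with a gap estimate of Rudelson--Vershynin type.

\subsection{Simplicity of the singular value spectrum}
We give a new proof of Han's result.

\begin{theorem}\label{main}
Let $\xi$ be a real subgaussian random variable with mean $0$ and variance $1$, and let $\ba\ge1$. There are $C,c>0$, depending only on $\xi$ and $\ba$, with the following property. Let $2\le n\le N\le\ba n$, let $A$ be an $N\times n$ matrix of independent copies of $\xi$, and let $\sigma_1(A)\ge\dots\ge\sigma_n(A)$ be its singular values. Then for all $\epsilon\ge0$,
\begin{equation}\label{gap}
\max_{1\le k<n}\P\big(\sigma_k(A)-\sigma_{k+1}(A)\le\epsilon n^{-1/2}\big)\le C\epsilon+e^{-cn}.
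\end{equation}
Moreover, the singular values of $A$ are distinct with probability at least $1-e^{-cn}$.
\end{theorem}

The case $\ba=1$ is \cite[Theorem 1.1]{Han}. The general case is \cite[Theorem 1.3]{Han}, whose proof is outlined there. The two-point invertibility estimates of \cite{Han} are a separate topic, which we do not treat.

\subsection{Main obstacle, key steps and related works}
Following Nguyen, Tao and Vu \cite{NTV}, one reduces \eqref{gap} to showing that a singular vector $v$ of a minor $B$ has no arithmetic structure: its inner product with an independent row should be anticoncentrated down to scale $e^{-cn}$. The obstacle is that the two equations $Bv=\sigma u$ and $B^Tu=\sigma v$ involve the same random entries.

Han overcomes this by adapting the work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS1,CJMS2} on symmetric matrices. The argument takes their conditioned inverse Littlewood--Offord theorem as an input. It adds a second moment count over lattice boxes, random rounding, and two families of nets, one for a threshold function and one for the least common denominator. Song and Wang \cite{SW} extend the same machinery to eigenvalue gaps of inhomogeneous symmetric matrices. Liang, Yu and Yu \cite{LYY} recently found another proof of the singularity bound of \cite{CJMS1}, but their result concerns exact rank and not gaps.

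Our proof has three steps.
\begin{enumerate}
\item We average the small ball probability of the two equations over a Gaussian vector $u$. After a Fourier comparison the average can be computed exactly, and it is a weighted negative moment of a determinant.
\item We bound this moment by exposing rows one at a time. Each row requires a negative correlation inequality, which follows in a few lines from Gaussian concentration.
\item It follows that singular vectors are unlikely to lie in a set whose neighborhood has very small Gaussian measure, as long as they are unstructured at the preceding scale. Structured vectors form such a set, so we can induct on scales.
\end{enumerate}

Several ideas are borrowed. Averaging over the candidate vector, and measuring structure by a small ball threshold, come from Tikhomirov \cite{Tik}. Sorting vectors by scale and treating compressible vectors separately come from \cite{RV}, and our proof of Lemma \ref{spread} follows the corresponding argument in \cite{Han}. From \cite{CJMS1,CJMS2} we take the Fourier comparison, the passage to a tall block, and the insight that a fine linear constraint should be nearly independent of the approximate rank of that block. The quantity $\|\cdot\|_\xi$ below is a variant of one used by Tao and Vu \cite{TV}, in the tradition of Hal\'asz \cite{Hal}, and exposing rows one at a time is classical. What we add is the proofs of Lemmas \ref{smoothing} and \ref{det}, and the first moment induction that makes them sufficient.

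\subsection{Organization of the paper}
Section \ref{sec2} proves Theorem \ref{main} for large $n$. Section \ref{sec3} checks that the constants can be adjusted to cover the finitely many remaining dimensions.

\section{Distinct singular values}\label{sec2}

All constants depend only on $\xi$ and $\ba$ unless stated otherwise, $C$ and $c$ may change from line to line, and $n$ is larger than such a constant. We write $\|\cdot\|$ for the Euclidean or operator norm and $v_J$ for the restriction of $v$ to a set $J$ of coordinates. We let $X$ be a vector of independent copies of $\xi$, $G$ a standard Gaussian vector, and $g$ a standard Gaussian variable, all independent. We let $\gamma$ be the law of $G/\sqrt n$. Dimensions will be clear from the context.

Throughout, $B$ is an $m\times\ell$ matrix of independent copies of $\xi$, where $n/2\le m,\ell\le\ba n$. Note that $B^T$ is a matrix of the same kind. A \emph{singular pair} of $B$ is a pair of unit vectors $(u,v)$ with $Bv=\sigma u$ and $B^Tu=\sigma v$ for some $\sigma\ge0$. A \emph{singular vector} is either member of such a pair.

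Apart from linear algebra, we use three textbook results.
\begin{itemize}
\item There is a constant $K\ge1$ with $\P(\|B\|>K\sqrt n)\le2e^{-n}$ \cite[Theorem 4.4.5]{Ver}.
\item For $0<\eta\le1$, the unit sphere of $\R^k$ has an $\eta$-net of at most $(3/\eta)^k$ points \cite[Corollary 4.2.13]{Ver}.
\item If $F$ is a $1$-Lipschitz function of $G$, then by \cite[Theorems 3.20 and 5.6]{BLM},
\begin{equation}\label{conc}
\operatorname{Var}F\le1\qquad\text{and}\qquad\P(F\le\E F-t)\le e^{-t^2/2}\quad(t\ge0).
\end{equation}
\end{itemize}

\subsection{Reduction to singular vectors}

\begin{definition}
Given $\delta,\rho\in(0,1/10)$, put $d=\lceil\delta n\rceil$. A unit vector $v$ is \emph{spread} if there is a set $J$ of $d$ coordinates with $\rho\le\sqrt n\,|v_j|\le\delta^{-1/2}$ for all $j\in J$.
\end{definition}

\begin{lemma}\label{spread}
There are constants $\delta,\rho\in(0,1/10)$ such that, with probability at least $1-e^{-cn}$, all singular vectors of $B$ are spread.
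\end{lemma}

We fix these values of $\delta$ and $\rho$, and note that $d\le n/8$. The main work is to prove the following statement.

\begin{theorem}\label{vectors}
With probability at least $1-e^{-cn}$, every singular vector $v$ of $B$ satisfies
\[
\P_X(|\langle X,v\rangle|\le\epsilon)\le C(\epsilon+e^{-cn})\qquad\text{for all }\epsilon\ge0.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} for large $n$]
Fix $k<n$ and let $(\hat u,\hat v)$ be a singular pair of $A$ for $\sigma=\sigma_k(A)$. For $1\le i\le N$, let $X_i$ be the $i$-th row of $A$ and let $B_i$ be $A$ with this row deleted. Choose a singular pair $(u^{(i)},v^{(i)})$ of $B_i$ for $\tau=\sigma_k(B_i)$, as a function of $B_i$ alone. If $\hat u'$ denotes $\hat u$ without its $i$-th coordinate, then
\[
B_i\hat v=\sigma\hat u',\qquad B_i^T\hat u'+\hat u_iX_i=\sigma\hat v.
\]
Take inner products with $u^{(i)}$ and $v^{(i)}$ respectively and add. This gives
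\[
\hat u_i\langle X_i,v^{(i)}\rangle=(\sigma-\tau)\big(\langle\hat u',u^{(i)}\rangle+\langle\hat v,v^{(i)}\rangle\big).
\]
By interlacing, $\sigma_{k+1}(A)\le\tau\le\sigma$. So if $\sigma_k(A)-\sigma_{k+1}(A)\le\epsilon n^{-1/2}$ and $\hat u$ is spread, then $|\langle X_i,v^{(i)}\rangle|\le2\epsilon/\rho$ for at least $d$ indices $i$. Since $X_i$ is independent of $B_i$, Lemma \ref{spread}, Markov's inequality and Theorem \ref{vectors} bound the probability in \eqref{gap} by
\[
e^{-cn}+\frac1d\sum_{i=1}^N\P\big(|\langle X_i,v^{(i)}\rangle|\le2\epsilon/\rho\big)\le C\epsilon+Ce^{-cn}.
\]
Decreasing $c$ gives \eqref{gap}. For the last assertion, take $\epsilon=0$, sum over $k$ and decrease $c$ again.
\end{proof}

\subsection{A roadmap, and Fourier preparations}
We prove Lemma \ref{spread} in Section \ref{s:comp}. The three steps from the introduction occupy Sections \ref{s:avg} to \ref{s:ind} and prove Theorem \ref{vectors}. First we set up a way to measure structure.

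Let $\zeta=\xi-\xi'$, where $\xi'$ is an independent copy of $\xi$. For a vector or matrix $x$ with entries $x_j$, define
\[
\psi(t)=\E(1-\cos t\zeta)=1-|\E e^{\ii t\xi}|^2,\qquad\|x\|_\xi^2=\sum_j\psi(x_j),\qquad\Phi(x)=e^{-\|x\|_\xi^2/2}.
\]

\begin{fact}\label{basic}
\leavevmode
\begin{enumerate}
\item[(a)] The function $x\mapsto\|x\|_\xi$ is $1$-Lipschitz.
\item[(b)] There is $t_0>0$ such that $\|x\|_\xi\ge\|x\|/2$ whenever $\|x\|_\infty\le t_0$. The zero set of $\psi$ is countable.
\item[(c)] There is a random vector $R$ with $|\E e^{\ii\langle X,x\rangle}|\le\Phi(x)=\E e^{\ii\langle R,x\rangle}$ for all $x$.
\item[(d)] For $r,T>0$ and any vector $v$, the quantity $\E\exp(-r\|z+Tgv\|_\xi^2)$ is largest at $z=0$, and its value there is nonincreasing in $T$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) The number $\sqrt2\,\|x\|_\xi$ is the $L^2$ norm of the random vector $(e^{\ii x_j\zeta}-1)_j$. Now use the triangle inequality, $|e^{\ii s}-e^{\ii t}|\le|s-t|$ and $\E\zeta^2=2$.

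(b) We have $\psi(t)/t^2\to1$ as $t\to0$. If $z\ne0$ is a point of the support of $\zeta$, then $\psi(t)=0$ forces $tz\in2\pi\mathbb Z$.

(c) The inequality follows from $1-\psi\le e^{-\psi}$. Let $R^{(r)}$ have independent coordinates, each a sum of a Poisson$(r)$ number of independent copies of $\zeta$. Its characteristic function is $\exp(-r\|x\|_\xi^2)$. Take $R=R^{(1/2)}$.

(d) The quantity equals $\E\exp\big(\ii\langle R^{(r)},z\rangle-T^2\langle R^{(r)},v\rangle^2/2\big)$.
\end{proof}

We will repeatedly use the identity $e^{-\|x\|^2/2}=\E e^{\ii\langle G,x\rangle}$. For example, together with (c) it gives
\begin{equation}\label{esseen}
\E e^{-T^2\langle X,v\rangle^2/2}\le\E\Phi(Tgv).
\end{equation}
We measure the structure of a vector $v$ at scale $1/T$ by
\begin{equation}\label{Qdef}
Q_T(v)=\min_{|J|=d}T\,\E e^{-\|Tgv_J\|_\xi^2/32}=\min_{|J|=d}\frac1{\sqrt{2\pi}}\int_\R\exp\Big(-\frac{s^2}{2T^2}-\frac{\|sv_J\|_\xi^2}{32}\Big)\,ds.
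\end{equation}
Clearly $Q_T(v)\le T$. By Fact \ref{basic}(d), for all vectors $v$ and $z$,
\begin{equation}\label{Qprop}
Q_{2T}(v)\le2Q_T(v),\qquad\E\Phi(z+Tgv)\le Q_T(v)/T.
\end{equation}
In view of \eqref{esseen} and \eqref{Qprop}, our goal is to show that $Q_T$ stays bounded on singular vectors up to $T=e^{cn}$.

\subsection{Excluding compressible vectors}\label{s:comp}

\begin{proof}[Proof of Lemma \ref{spread}]
For a unit vector $z$, \eqref{esseen} and Fact \ref{basic}(b) give
\[
\E e^{-\langle X,z\rangle^2/2}\le\E\exp(-g^2\one_{|g|\le t_0}/8)\le e^{-6b}
\]
for a constant $b\in(0,1/10)$. So if $Y$ is a matrix of independent copies of $\xi$ with at least $n/4$ rows, Markov's inequality gives
\begin{equation}\label{fixed}
\P(\|Yz\|^2\le bn)\le e^{bn/2}e^{-6bn/4}=e^{-bn}.
\end{equation}

Put $\eta=b/(4K^2)$. For each set $S$ of $2d$ columns, fix an $\eta$-net of the unit vectors supported on $S$, and let $B_{S^c}$ consist of the columns of $B$ outside $S$. For $w$ in this net, $Bw$ is independent of $B_{S^c}$. Applying \eqref{fixed} first to $B$ and then to $B_{S^c}^T$, we get $\P(\|B_{S^c}^TBw\|\le bn)\le2e^{-bn}$. If $\delta$ is small enough, the number of pairs $(S,w)$ is at most $\binom{\ell}{2d}(3/\eta)^{2d}\le e^{bn/2}$. Hence, with probability at least $1-e^{-cn}$, we have $\|B\|\le K\sqrt n$ and $\|B_{S^c}^TBw\|>bn$ for all $(S,w)$.

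On this event let $(u,v)$ be a singular pair, and let $S$ index the $2d$ coordinates of $v$ that are largest in modulus. If $\|v_{S^c}\|\le\eta$, then some $w$ in the net has $\|v-w\|\le3\eta$. Since $B_{S^c}^TBv=\sigma^2v_{S^c}$, this gives $\|B_{S^c}^TBw\|\le4\eta K^2n=bn$, a contradiction. Thus $\|v_{S^c}\|>\eta$, and so $|v_j|\ge\eta/\sqrt{\ba n}$ for all $j\in S$. The $d$ smallest of these coordinates have modulus at most $d^{-1/2}$. So $v$ is spread with $\rho=\eta/\sqrt{\ba}$. The same argument for $B^T$ handles $u$.
\end{proof}

\subsection{An averaged small ball estimate}\label{s:avg}
Let $\kappa=\frac1{16}\E(1-e^{-\zeta^2/2})>0$. The next lemma is the source of negative correlation.

\begin{lemma}\label{smoothing}
For every $z\in\R^d$ and every orthogonal projection $P$ of rank $k\ge0$ on $\R^d$,
\[
\E\Phi(z+PG)\le3e^{-\kappa k}e^{-\|z\|_\xi^2/32}.
\]
\end{lemma}

\begin{proof}
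By Fact \ref{basic}(a), $F=\|z+PG\|_\xi$ is a $1$-Lipschitz function of $G$. With $\mu=\E F$, \eqref{conc} gives
\[
\E e^{-F^2/2}\le e^{-\mu^2/8}+\P(F\le\mu/2)\le2e^{-\mu^2/8}\le2e^{(1-\E F^2)/8}\le3e^{-\E F^2/8}.
\]
It remains to bound $\E F^2$ from below. For $q\in[0,1]$ we have $1-q\cos\theta\ge\frac14(1-\cos\theta)+\frac12(1-q)$, as one sees by checking $q=0$ and $q=1$. The coordinate $(PG)_j$ is a centered Gaussian of variance $P_{jj}\in[0,1]$, so
\[
\E\psi\big(z_j+(PG)_j\big)=\E\big(1-e^{-P_{jj}\zeta^2/2}\cos z_j\zeta\big)\ge\tfrac14\psi(z_j)+\tfrac12\E\big(1-e^{-P_{jj}\zeta^2/2}\big).
\]
By concavity the last term is at least $8\kappa P_{jj}$. Summing over $j$ gives $\E F^2\ge\frac14\|z\|_\xi^2+8\kappa k$.
\end{proof}

\begin{lemma}\label{det}
Let $1\le T\le e^{\kappa n/8}$, let $Q_T(v)\le L$, and let $J$ attain the minimum in \eqref{Qdef}. Let $H$ be an $m\times d$ matrix whose rows $R_1,\dots,R_m$ are independent copies of $R$. Then
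\[
\E\Big[e^{-T^2\|Hv_J\|^2/2}\det\Big(I+\frac{T^2}nH^TH\Big)^{-1/2}\Big]\le e^{n/(2\kappa)}\Big(\frac{6L}T\Big)^mT^{-d}.
\]
\end{lemma}

\begin{proof}
Put $\omega(R)=e^{-T^2\langle R,v_J\rangle^2/2}$, so that the first factor is $\prod_i\omega(R_i)$. For a fixed orthogonal projection $P$ of rank $k$, Lemma \ref{smoothing} gives
\[
\E\big[\omega(R)e^{-\|PR\|^2/2}\big]=\E\Phi(Tgv_J+PG)\le e^{-\kappa k}\,\frac{3L}T.
\]
Consequently
\begin{equation}\label{row}
\E\,\omega(R)\le\frac{3L}T,\qquad\E\big[\omega(R)\one_{\|PR\|^2\le\kappa k}\big]\le e^{-\kappa k/2}\,\frac{3L}T.
\end{equation}

Fix a set $S\subset\{1,\dots,m\}$ of size $p\le d$. Let $P_i$ be the projection onto the orthogonal complement of $\{R_h:h\in S,\ h<i\}$. It depends only on $R_1,\dots,R_{i-1}$, and its rank $k_i$ is at least $d-p$. Let $\mathcal F_S$ be the event that
\[
\{i:\|P_iR_i\|^2>\kappa k_i\}=S.
\]
One of the events $\mathcal F_S$ always occurs. Indeed, go through the rows in order and put $i$ in $S$ whenever the inequality holds. The selected rows are linearly independent, so there are at most $d$ of them.

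At least $m-d\ge n/4$ rows lie outside $S$. Integrating out $R_m,\dots,R_1$ in turn with \eqref{row}, and using $T\le e^{\kappa n/8}$, we find
\begin{equation}\label{weight}
\E\Big[\one_{\mathcal F_S}\prod_i\omega(R_i)\Big]\le\Big(\frac{3L}T\Big)^me^{-\kappa(d-p)n/8}\le\Big(\frac{3L}T\Big)^mT^{-(d-p)}.
\end{equation}
Let $H_S$ consist of the rows in $S$. On $\mathcal F_S$, the Gram--Schmidt process gives
\[
\det(H_SH_S^T)=\prod_{i\in S}\|P_iR_i\|^2\ge\kappa^p\,d(d-1)\cdots(d-p+1)\ge\kappa^pp!.
\]
Since $H^TH\succeq H_S^TH_S$ and $(n/\kappa)^p/p!\le e^{n/\kappa}$, on $\mathcal F_S$ we therefore have
\begin{equation}\label{detlow}
\det\Big(I+\frac{T^2}nH^TH\Big)\ge\det\Big(I+\frac{T^2}nH_SH_S^T\Big)\ge\Big(\frac{\kappa T^2}n\Big)^pp!\ge T^{2p}e^{-n/\kappa}.
\end{equation}
By \eqref{weight} and \eqref{detlow}, each event $\mathcal F_S$ contributes at most $e^{n/(2\kappa)}(3L/T)^mT^{-d}$ to the expectation. There are at most $2^m$ sets $S$.
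\end{proof}

We can now treat the two singular vector equations together. For $u\in\R^m$, $v\in\R^\ell$ and $\lambda\in\R$, set
\[
W_{T,\lambda}(u,v)=\exp\Big(-\frac{T^2}2\big(\|Bv-\lambda u\|^2+\|B^Tu-\lambda v\|^2\big)\Big).
\]
On average over $u$, the $m+\ell$ scalar equations cost as much as if they were independent.

\begin{proposition}\label{average}
Let $L\ge1$, $1\le T\le e^{\kappa n/8}$, $\lambda\in\R$ and $Q_T(v)\le L$. Then, with $C_0=6e^{1/(2\kappa)}$,
\[
\int_{\{u:\,Q_T(u)\le L\}}\E W_{T,\lambda}(u,v)\,d\gamma(u)\le(C_0L/T)^{m+\ell}.
\]
\end{proposition}

\begin{proof}
Let $x\in\R^m$ and $y\in\R^\ell$ have independent $N(0,T^2)$ coordinates. Then
\[
W_{T,\lambda}(u,v)=\E_{x,y}\exp\big(\ii\langle x,Bv-\lambda u\rangle+\ii\langle y,B^Tu-\lambda v\rangle\big).
\]
The entry $B_{ij}$ enters the phase with coefficient $x_iv_j+u_iy_j$. So Fact \ref{basic}(c) gives
\[
\E W_{T,\lambda}(u,v)\le\E\Phi(xv^T+uy^T)=\E\prod_{j=1}^\ell\Phi(v_jx+y_ju).
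\]
Take $J$ and $H$ as in Lemma \ref{det}, and suppose that $Q_T(u)\le L$. For fixed $x$, \eqref{Qprop} shows that integrating out $y_j$ gives a factor of at most $L/T$. Doing so for each $j\notin J$, we get
\[
\E W_{T,\lambda}(u,v)\le(L/T)^{\ell-d}\,\E\Phi(xv_J^T+uy_J^T).
\]
The right side is nonnegative for every $u$, so we may now integrate it over all of $\R^m$. By Fact \ref{basic}(c),
\[
\Phi(xv_J^T+uy_J^T)=\E_H\exp\big(\ii\langle x,Hv_J\rangle+\ii\langle u,Hy_J\rangle\big).
\]
Average first over $x$ and $u\sim\gamma$, and then over $y_J$. The result is
\[
\E\big[e^{-T^2\|Hv_J\|^2/2}e^{-\|Hy_J\|^2/(2n)}\big]=\E\Big[e^{-T^2\|Hv_J\|^2/2}\det\Big(I+\frac{T^2}nH^TH\Big)^{-1/2}\Big].
\]
Lemma \ref{det} and the inequality $n\le m+\ell$ finish the proof.
\end{proof}

\subsection{The measure of structured vectors}\label{s:meas}
Put $\beta=\rho\sqrt\delta/4$ and $L_0=4/\beta+2$.

\begin{definition}
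A unit vector $v$ is \emph{$T$-good} if $Q_T(v')\le L_0$ for all $v'$ with $\|v'-v\|\le1/T$. Let $V_T\subset\R^\ell$ be the set of points within distance $1/T$ of some spread vector that is not $T$-good.
\end{definition}

Since $Q_T\le T$, every unit vector is $T$-good when $T\le L_0$.

\begin{lemma}\label{measure}
For every $M>0$ there is $c_M>0$ such that $\gamma(V_T)\le e^{-Mn}$ for all $1\le T\le e^{c_Mn}$.
\end{lemma}

\begin{proof}
We may assume $T>L_0$, so that $1/T<\beta$ and $\log T>1$. Let $w\in V_T$. Then $w$ is within $1/T$ of a vector $v$ that is spread on some set $J$, and $v$ is within $1/T$ of some $v'$ with $Q_T(v')>L_0$. In particular,
\begin{equation}\label{big}
\frac1{\sqrt{2\pi}}\int_\R\exp\Big(-\frac{s^2}{2T^2}-\frac{\|sv'_J\|_\xi^2}{32}\Big)\,ds>\frac4\beta+2.
\end{equation}
Put $s_0=t_0\sqrt\delta$. We have $\|v_J\|\ge4\beta$, so for $|s|\le s_0\sqrt n$, Fact \ref{basic}(a) and (b) give
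\[
\|sv'_J\|_\xi\ge\|sv_J\|_\xi-|s|/T\ge\beta|s|.
\]
This range therefore contributes at most $4/\beta$ to \eqref{big}. If the integrand were at most $T^{-1}e^{-s^2/(4T^2)}$ for all other $s$, they would contribute at most $\sqrt2$. As the integrand is even, there is thus some $s>s_0\sqrt n$ with
\[
\frac{s^2}{4T^2}+\frac{\|sv'_J\|_\xi^2}{32}\le\log T.
\]
The integer $t=\lceil s\rceil$ lies in $[s_0\sqrt n,3T^2]$, and $\|tw-sv'\|\le\|w\|+2s/T\le2+4\sqrt{\log T}$. Hence, by Fact \ref{basic}(a),
\begin{equation}\label{witness}
\|tw_J\|_\xi\le12\sqrt{\log T}.
\end{equation}

Now fix $J$ and $t\ge s_0\sqrt n$. For any $r>0$, Markov's inequality and Fact \ref{basic}(d) bound the $\gamma$-measure of the set of $w$ satisfying \eqref{witness} by
\[
T^{144r}\big(\E e^{-r\psi(tg/\sqrt n)}\big)^d\le T^{144r}h(r)^d,\qquad\text{where }h(r)=\E e^{-r\psi(s_0g)}.
\]
Summing over $J$ and $t$ gives $\gamma(V_T)\le3T^{2+144r}\big(2^{\ba}h(r)^\delta\big)^n$. Since $\psi>0$ almost everywhere, $h(r)\to0$ as $r\to\infty$. Choose $r$ with $2^{\ba}h(r)^\delta\le e^{-M-2}$, and take $c_M=1/(2+144r)$.
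\end{proof}

\subsection{Induction on scales and proof completion}\label{s:ind}

\begin{proof}[Proof of Theorem \ref{vectors}]
For $2\le T\le e^{\kappa n/8}$, let $\mathcal E_T$ be the event that $\|B\|\le K\sqrt n$ and $B$ has a singular pair $(u_0,v_0)$ in which both vectors are $(T/2)$-good, while $v_0$ is spread and not $T$-good.

Suppose that $\mathcal E_T$ occurs. Choose $\lambda$ in $\Lambda=(\sqrt n/T)\mathbb Z\cap[0,K\sqrt n]$ within $\sqrt n/T$ of the singular value of $(u_0,v_0)$. Let $u$ and $v$ range over the balls of radius $1/T$ about $u_0$ and $v_0$. Then $v\in V_T$, and $Q_T(u),Q_T(v)\le2L_0$ by \eqref{Qprop}. Also $\|Bv-\lambda u\|$ and $\|B^Tu-\lambda v\|$ are at most $(2K+1)\sqrt n/T$, so
\[
W_{T,\lambda}(u,v)\ge e^{-(2K+1)^2n}.
\]
The ball about $u_0$ contains a cube of side $2/(T\sqrt{\ba n})$, on which $\gamma$ has density at least $(n/2\pi)^{m/2}e^{-2n}$. So this ball has measure at least $(c/T)^m$, and likewise the ball about $v_0$ has measure at least $(c/T)^\ell$. We have shown that
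\[
\one_{\mathcal E_T}\le(CT)^{m+\ell}\sum_{\lambda\in\Lambda}\ \int_{\{v\in V_T:\,Q_T(v)\le2L_0\}}\int_{\{u:\,Q_T(u)\le2L_0\}}W_{T,\lambda}(u,v)\,d\gamma(u)\,d\gamma(v).
\]
Take expectations and apply Proposition \ref{average} with $L=2L_0$. The factors $T^{m+\ell}$ cancel, leaving
\[
\P(\mathcal E_T)\le(KT+1)\,C^{m+\ell}\,\gamma(V_T)\le e^{M_0n}\gamma(V_T),
\]
where $M_0$ depends only on $\xi$ and $\ba$. Now apply Lemma \ref{measure} with $M=M_0+1$, and put $c_1=\min(c_M,\kappa/8)$. Then $\P(\mathcal E_T)\le e^{-n}$ for $2\le T\le e^{c_1n}$. The same bound holds with $B^T$ in place of $B$.

There are at most $n$ powers of two in $[2,e^{c_1n}]$. So, with probability at least $1-e^{-cn}$, none of the corresponding events $\mathcal E_T$ occurs for $B$ or $B^T$, all singular vectors are spread, and $\|B\|\le K\sqrt n$. Every unit vector is $1$-good. By induction, all singular vectors are then $T$-good for every power of two $T\in[1,e^{c_1n}]$.

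Finally, let $v$ be a singular vector. We may assume $\epsilon\le1$. Let $T$ be the largest power of two with $T\le e^{c_1n}$ and $T\epsilon\le1$. By \eqref{esseen} and \eqref{Qprop},
\[
\P_X(|\langle X,v\rangle|\le\epsilon)\le e^{1/2}\,\E_Xe^{-T^2\langle X,v\rangle^2/2}\le2L_0/T\le4L_0(\epsilon+e^{-c_1n}).\qedhere
\]
\end{proof}

\section{An auxiliary result: bounded dimensions}\label{sec3}

Section \ref{sec2} proves Theorem \ref{main} for all $n\ge n_0$, where $n_0$ depends only on $\xi$ and $\ba$. Because the term $e^{-cn}$ has no prefactor, smaller $n$ need one more observation.

\begin{fact}\label{small}
Let $p\ne q$ be real numbers with $|q|\le|p|$, and let $N\ge n\ge2$. Let $A_0$ be the $N\times n$ matrix whose $(i,j)$ entry is $q$ if $j\ge i+2$ and $p$ otherwise. Then $A_0$ has distinct singular values.
\end{fact}

\begin{proof}
The row space of $A_0$ contains $e_3,\dots,e_n$ and $(1,\dots,1)$, so at most one singular value is zero. If $\sigma>0$ is a repeated singular value, then the system $A_0v=\sigma u$, $A_0^Tu=\sigma v$ has a nonzero solution with $\sum_jv_j=0$. Put $\theta=(p-q)/\sigma\neq0$. The rows $i\ge n-1$ give $u_i=0$ for these $i$. Columns $1$, $2$, $n$ and row $1$ then give
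\[
\sigma v_1=\sigma v_2=p\sum_iu_i,\qquad\sigma v_n=q\sum_iu_i,\qquad u_1=2\theta v_2.
\]
Subtracting consecutive columns, and consecutive rows, gives
\[
v_{i+2}=v_{i+1}-\theta u_i,\qquad u_{i+1}=u_i+\theta v_{i+2}\qquad(1\le i\le n-2).
\]
This recursion preserves $u_i^2+v_{i+1}^2-\theta u_iv_{i+1}$. Comparing $i=1$ with $i=n-1$, we get $(1+2\theta^2)v_2^2=v_n^2\le v_2^2$. So $v_1=v_2=u_1=0$, and the recursion forces $u=0$ and $v=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n<n_0$]
Take $p$ and $q$ in the support of $\xi$. Then $A$ lies in any given neighborhood of $A_0$ with positive probability. Only finitely many pairs $(N,n)$ remain. So by Fact \ref{small} there is $\epsilon_0>0$ such that, for each of them, all gaps between singular values exceed $\epsilon_0$ with probability at least $\epsilon_0$. Both assertions of the theorem now hold once $C\ge1/\epsilon_0$ and $c\le\epsilon_0/n_0$.
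\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CJMS1} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, The singularity probability of a random symmetric matrix is exponentially small, \emph{J. Amer. Math. Soc.} 38 (2025), 179--224.

\bibitem{CJMS2} M. Campos, M. Jenssen, M. Michelen and J. Sahasrabudhe, The least singular value of a random symmetric matrix, \emph{Forum Math. Pi} 12 (2024), e3.

\bibitem{CLOS} N. Christoffersen, K. Luh, S. O'Rourke and C. Shearer, Gaps between singular values of sample covariance matrices, arXiv:2502.15002.

\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, \emph{Period. Math. Hungar.} 8 (1977), 197--211.

\bibitem{Han} Y. Han, Simplicity of singular value spectrum of random matrices and two-point quantitative invertibility, arXiv:2502.13819.

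\bibitem{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, On the probability that a random $\pm1$-matrix is singular, \emph{J. Amer. Math. Soc.} 8 (1995), 223--240.

\bibitem{Kom} J. Koml\'os, On the determinant of $(0,1)$ matrices, \emph{Studia Sci. Math. Hungar.} 2 (1967), 7--21.

\bibitem{LYY} H. Liang, K. Yu and T. Yu, Exponential singularity and rank bounds for random symmetric matrices, arXiv:2610.39424.

\bibitem{NTV} H. Nguyen, T. Tao and V. Vu, Random matrices: tail bounds for gaps between eigenvalues, \emph{Probab. Theory Related Fields} 167 (2017), 777--816.

\bibitem{RV} M. Rudelson and R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, \emph{Adv. Math.} 218 (2008), 600--633.

\bibitem{SW} Z. Song and H. Wang, The eigenvalue gap of inhomogeneous symmetric discrete random matrix, arXiv:2503.08139.

\bibitem{TV} T. Tao and V. Vu, Random matrices: the circular law, \emph{Commun. Contemp. Math.} 10 (2008), 261--307.

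\bibitem{Tik} K. Tikhomirov, Singularity of random Bernoulli matrices, \emph{Ann. of Math.} 191 (2020), 593--634.

\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}, first edition, Cambridge University Press, 2018.

\bibitem{Vu} V. Vu, Recent progress in combinatorial random matrix theory, \emph{Probab. Surv.} 18 (2021), 179--200.

\end{thebibliography}

\end{document}
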